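\documentclass{article}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{Mass- and energy-preserving low-regularity integrators without order reduction for nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The nonlinear Schr\"odinger equation conserves mass and energy, but the standard integrators designed for its rough solutions conserve neither. Jin and Maierhofer recently restored both invariants by time relaxation. Their convergence theorem requires a weak defocusing nonlinearity and a nondegeneracy hypothesis on the numerical solution, and it gives the order of the underlying integrator only for solutions with at least four more derivatives than the error norm. We construct a different explicit correction that has none of these restrictions. It preserves mass and energy exactly on a uniform time grid, needs one quartic equation per step, and retains the order of the underlying integrator with no additional regularity. The estimates hold for both signs and any strength of the nonlinearity, and they are uniform near standing waves, where the two constraints become dependent. They also cover error norms weaker than the energy norm, which in one dimension gives convergence for all data of finite energy. An example shows that time relaxation does not satisfy the same estimates.
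\end{abstract}

\section{Introduction}
This paper concerns time discretisations of the cubic nonlinear Schr\"odinger equation (NLSE)
\begin{equation}\label{eq:nlse}
\begin{cases}
\partial_tu=i\Delta u-i\varepsilon|u|^2u,\quad t\in[0,T],\ x\in\Td,\\
u(0,x)=u_0(x),\quad x\in\Td,
\end{cases}
\end{equation}
on $\Td=(\mathbb R/2\pi\mathbb Z)^d$. We take $0<|\varepsilon|\le1$; any other nonzero real coefficient reduces to this range by rescaling $u$. The flow conserves the mass and the energy,
\[
\M(u)=\int_{\Td}|u|^2\dd x,\qquad
\E(u)=\int_{\Td}\Bigl(\frac12|\nabla u|^2+\frac\varepsilon4|u|^4\Bigr)\dd x.
\]

Implicit methods that preserve both quantities go back to \cite{DFP}. High-order versions include the corrected Gauss collocation methods of Bai, Hu and Li \cite{BHL} and the methods of \cite{ALTZ}, which also preserve momentum. Ranocha and Ketcheson \cite{RK} preserve both invariants with a single scalar equation per step, by combining relaxation with a normalisation of the mass. These methods are designed for smooth solutions. Rough solutions are better approximated by low-regularity integrators \cite{OS,BS,OWY,AB,LWW}, of which symmetric \cite{FMW}, symplectic \cite{MS} and explicit mass-preserving \cite{LLSW} variants are available.

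The work closest to ours is that of Jin and Maierhofer \cite{JM}, who obtained the first low-regularity integrators preserving both mass and energy. They start from a baseline integrator $\Phi_\tau$ that has order $p$ in $H^s$, $s>\max\{1,d/2\}$, for solutions in $H^{s+\eta}$, and they set
\begin{equation}\label{eq:relax}
u^{n+1}=\lambda_n\bigl[u^n+\gamma_n(\Phi_\tau(u^n)-u^n)\bigr],\qquad t_{n+1}=t_n+\gamma_n\tau,
\end{equation}
with $\lambda_n,\gamma_n$ determined by the two conservation laws. Their Theorems 3.5 and 4.3 give order $p-1$ for solutions in $H^{s+\max\{2,\eta\}}$ and order $p$ for solutions in $H^{s+\max\{4,\eta\}}$. These results assume that $p\ge2$, that $\varepsilon>0$ is sufficiently small, and that every iterate $u^n$ satisfies a uniform spectral nondegeneracy condition. Second order is thus guaranteed only in $H^{s+4}$, which is also what classical schemes require. A loss of order is visible in the experiments of \cite{JM}, and was pointed out for mass relaxation of this type in \cite{LLSW}. This leaves the question of whether both invariants can be preserved at no cost in accuracy or regularity.

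\textbf{Key results.} We show that they can. With $L=1-\Delta$ and with the error measured in $H^\sigma$, our scheme reads
\[
u^{n+1}=\lambda_n\bigl(L+\mu_n^2L^\sigma\bigr)^{-1}\bigl[L\tilde v^n+\mu_n^2L^\sigma\Phi_\tau(u^n)+\gamma_n\tilde r^n\bigr],\qquad t_n=n\tau.
\]
Here $\tilde v^n$ is an exponential Euler step in a rotating frame, and $\tilde r^n$ is the freely transported residual of $u^n$ in the standing wave equation. The weight $\mu_n$ is computed from the size of this residual, $\lambda_n$ restores the mass, and $\gamma_n$ restores the energy. We prove that $\gamma_n$ exists and is locally unique (Theorem~\ref{thm:root}). Our main result, Theorem~\ref{thm:global}, is that
\[
\M(u^n)=\M(u_0),\qquad\E(u^n)=\E(u_0),\qquad
\|u^n-u(t_n)\|_{H^\sigma}\le\bigl(\e^{K|\varepsilon|t_n}-1\bigr)\tau^p.
\]
The constant $K$ and the step size restriction depend on the solution only through its mass and the norm that the baseline integrator already needs. The theorem applies to every baseline integrator admitted in \cite{JM}, and for $\sigma=s$ the two results compare as follows.
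\begin{center}
\begin{tabular}{lll}
\hline
&Scheme \eqref{eq:relax}, by \cite{JM}&Theorem~\ref{thm:global}\\
\hline
Regularity for order $p$&$H^{s+\max\{4,\eta\}}$&$H^{s+\eta}$\\
Baseline order&$p\ge2$&any real $p>0$\\
Nonlinearity&$\varepsilon>0$ sufficiently small&either sign, no smallness\\
Nondegeneracy&assumed for all $u^n$&none\\
Time grid&depends on the solution&uniform\\
\hline
\end{tabular}
\end{center}
We also allow $0\le\sigma<s$, although the energy is not continuous in $H^\sigma$ when $\sigma<1$. On $\mathbb T$ this gives an explicit conservative scheme that is defined and bounded in $H^1$ for all times, and converges for every nonzero $u_0\in H^1$ (Corollary~\ref{cor:energy}). The change of scheme is necessary, since the estimate of Theorem~\ref{thm:global} is false in general for \eqref{eq:relax} (Proposition~\ref{prop:lower}).

The main difficulty lies near standing waves. There the gradient of the energy along the mass sphere is arbitrarily small, while the error of $\Phi_\tau$ need not be, so the usual argument for projection methods \cite[Section~IV.4]{HLW} breaks down. The step $\tilde v^n$ has low order, but its error is small \emph{relative to this gradient}. The average above weights the two steps, frequency by frequency, so as to keep the useful property of each.

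Several ingredients come from earlier work. The combination of mass normalisation with one scalar equation is from \cite{RK,JM}, and the reduction of that equation to a polynomial is from \cite{JM}. Estimates relative to the size of the gradient were used in \cite{NQ,NMQSZ} to obtain uniformity near critical points, for ordinary differential equations with a single Morse first integral. Our search direction is a Sobolev gradient \cite{Neu}, and our choice of $\mu_n$ resembles that of a Levenberg--Marquardt parameter \cite{More}. The preservation of equilibria by the exponential Euler method is classical \cite{HO}. What is new is the weighted average, together with estimates that are uniform in its weight.

Section~\ref{sec:construction} fixes the assumptions and defines the scheme. Section~\ref{sec:existence} solves the energy equation, and Section~\ref{sec:convergence} proves the error estimates. Section~\ref{sec:examples} treats concrete integrators and the comparison with time relaxation, and Section~\ref{sec:conclusions} lists what remains open.

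\section{Construction of the conservative integrators}\label{sec:construction}
\subsection{Preliminaries and notation}
We give $\Td$ total measure one and write $\|\cdot\|_q$ for the $L^q$ norm and $\hat f_k$ for Fourier coefficients. We set
\[
L=1-\Delta,\qquad\langle k\rangle=(1+|k|^2)^{1/2},\qquad
\|f\|_{H^a}=\|L^{a/2}f\|_2,\qquad(f,g)=\operatorname{Re}\sum_k\hat f_k\overline{\hat g_k}.
\]
Three exponents are fixed throughout:
\[
0\le\sigma\le s\le\ell,\qquad s>d/2,\qquad s\ge1.
\]
Errors are measured in $H^\sigma$, numerical solutions are bounded in $H^s$, and the exact solution lies in $H^\ell$. We use the standard product estimates
\begin{equation}\label{eq:product}
\begin{aligned}
\|fg\|_{H^a}&\le C\|f\|_{H^s}\|g\|_{H^a}&&(|a|\le s),\\
\|fg\|_{H^a}&\le C\bigl(\|f\|_{H^s}\|g\|_{H^a}+\|f\|_{H^a}\|g\|_{H^s}\bigr)&&(a\ge s).
\end{aligned}
\end{equation}
The first follows from the case $a=s$ by duality and interpolation.

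For $R\ge1$ let $\B_R=\{v:\|v\|_{H^s}\le R,\ \|v\|_2\ge1/R\}$. Unless we say otherwise, constants, including those implicit in $\lesssim$, depend only on $d,\sigma,s,\ell,R$ and the constants in Assumption~\ref{ass} below. In particular they are independent of $\varepsilon$, $\tau$, the weight $\mu$ and the element $v\in\B_R$.

Write the exact flow as $\phi_t(v)=\e^{it\Delta}v+I_t(v)$. By the usual local theory (cf.\ \cite[Chapter~3]{Tao}), there is $\tau_*=\tau_*(R)\in(0,1]$ such that for $v\in\B_R$ the solution exists in $C([0,\tau_*];H^s)$, is bounded there by $2R$, and conserves $\M$ and $\E$. Duhamel's formula, \eqref{eq:product} and Gronwall's inequality give
\begin{equation}\label{eq:flow}
\|I_t(v)\|_{H^s}\lesssim|\varepsilon|t,\qquad
\|I_t(v)-I_t(v')\|_{H^\sigma}\lesssim|\varepsilon|t\,\|v-v'\|_{H^\sigma}
\end{equation}
for $v,v'\in\B_R$ and $0\le t\le\tau_*$.

The analysis takes place in a family of norms that combine the energy norm with the error norm. For $\mu>0$ let $A_\mu=L+\mu^2L^\sigma$ and
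\[
\|f\|_X^2=\|A_\mu^{1/2}f\|_2^2=\|f\|_{H^1}^2+\mu^2\|f\|_{H^\sigma}^2,\qquad
\|f\|_{X'}=\|A_\mu^{-1/2}f\|_2.
\]
Complex conjugation and $\e^{it\Delta}$ are isometries for both norms.

\begin{lemma}\label{lem:norms}
For every $\mu>0$,
\begin{gather}
|(f,g)|\le\|f\|_{X'}\|g\|_X,\qquad
\|A_\mu^{-1}f\|_X=\|f\|_{X'}\le\|f\|_{H^{-1}},\qquad
\mu\|L^\sigma f\|_{X'}\le\|f\|_{H^\sigma},\label{eq:dual}\\
\langle\mu\rangle\|f\|_2\le\|f\|_X\le\langle\mu\rangle\|f\|_{H^s}.\label{eq:sandwich}
\end{gather}
Moreover, for $f\in H^s$ and $g\in H^{-1}$, and with $C$ independent of $\mu$,
\begin{equation}\label{eq:mult}
\|fg\|_{X'}\le C\|f\|_{H^s}\|g\|_{X'}.
\end{equation}
\end{lemma}
\begin{proof}
The symbol of $A_\mu$ is $\langle k\rangle^2+\mu^2\langle k\rangle^{2\sigma}$, which gives \eqref{eq:dual} and \eqref{eq:sandwich}. For a trigonometric polynomial $h$, the first estimate in \eqref{eq:product} with $a=1$ and $a=\sigma$ yields $\|\bar fh\|_X\le C\|f\|_{H^s}\|h\|_X$. Since $(fg,h)=(g,\bar fh)$, taking the supremum over $\|h\|_X\le1$ proves \eqref{eq:mult}.
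\end{proof}

\subsection{Key assumptions}
\begin{assumption}\label{ass}
The baseline integrator has the form $\Phi_\tau(v)=\e^{i\tau\Delta}v+\Ncal_\tau(v)$. There are a number $p>0$ and, for each $R$, a constant $C_R$ independent of $\varepsilon$ such that the following hold for $0<\tau\le1$ and $\|v\|_{H^s},\|v'\|_{H^s}\le R$.
\begin{enumerate}
\item[(i)] $\|\Ncal_\tau(v)\|_{H^s}\le C_R|\varepsilon|\tau$.
\item[(ii)] $\|\Ncal_\tau(v)-\Ncal_\tau(v')\|_{H^\sigma}\le C_R|\varepsilon|\tau\|v-v'\|_{H^\sigma}$.
\item[(iii)] $\|\Phi_\tau(v)-\phi_\tau(v)\|_{H^\sigma}\le C_R|\varepsilon|\tau^{p+1}$ whenever $\sup_{0\le t\le\tau}\|\phi_t(v)\|_{H^\ell}\le R$.
\item[(iv)] One of the following cases occurs:
\begin{enumerate}
\item[(a)] $\sigma=s$;
\item[(b)] $d=s=1$;
\item[(c)] $\ell>s$, and $\|\Ncal_\tau(v)\|_{H^\ell}\le C_R|\varepsilon|\tau\|v\|_{H^\ell}$ if $v\in H^\ell$.
\end{enumerate}
\end{enumerate}
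\end{assumption}
The integrators of \cite[Assumption~2.2]{JM} with $s\ge1$ belong to case (a), with $\ell=s+\eta$. Cases (b) and (c) allow weaker error norms. Examples of all three cases are given in Section~\ref{sec:examples}.

\subsection{The corrected low-regularity integrators}\label{sec:scheme}
We describe the step from $v=u^n\in H^s\setminus\{0\}$. Define
\[
\omega=\frac{\|\nabla v\|_2^2+\varepsilon\|v\|_4^4}{\|v\|_2^2},\qquad
F(f)=\varepsilon|f|^2f-\omega f,\qquad
\Rcal(f)=-\Delta f+F(f),\qquad r=\Rcal(v).
\]
The number $\omega$ is frozen during the step, so $\Rcal$ is the $L^2$ gradient of $\E-\frac\omega2\M$. The residual $r$ lies in $H^{s-2}\subset H^{-1}$, and $\omega$ is chosen so that $(r,v)=0$.

If $r=0$, then $v$ generates a standing wave, and we take the exact value $u^{n+1}=\e^{-i\omega\tau}v$. Otherwise, with $\varphi_1(\xi)=\int_0^1\e^{t\xi}\dd t$, we compute
\[
w=\Phi_\tau(v),\qquad
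\tilde v=\e^{-i\omega\tau}\bigl(\e^{i\tau\Delta}v-i\tau\varphi_1(i\tau\Delta)F(v)\bigr),\qquad
\tilde r=\e^{-i\omega\tau}\e^{i\tau\Delta}r,
\]
and we choose any weight $\mu=\mu_n>0$ such that
\begin{equation}\label{eq:mu}
\tfrac12|\varepsilon|\tau^p\le\psi(\mu)\le2|\varepsilon|\tau^p,\qquad
\psi(\mu):=\frac{\|r\|_{X'}}{\mu}
=\biggl(\sum_k\frac{|\hat r_k|^2}{\mu^2\langle k\rangle^2+\mu^4\langle k\rangle^{2\sigma}}\biggr)^{1/2}.
\end{equation}
For real $\gamma$, the trial state is
\begin{equation}\label{eq:trial}
z(\gamma)=A_\mu^{-1}\bigl(L\tilde v+\mu^2L^\sigma w+\gamma\tilde r\bigr)\in H^s.
\end{equation}
Note that $z(0)$ minimises $\|f-\tilde v\|_{H^1}^2+\mu^2\|f-w\|_{H^\sigma}^2$ over $f$. Wherever $z(\gamma)\ne0$, we define the normalised state and the energy residual by
\[
\lambda(\gamma)=\frac{\|v\|_2}{\|z(\gamma)\|_2},\qquad
Z(\gamma)=\lambda(\gamma)z(\gamma),\qquad
H(\gamma)=\E(Z(\gamma))-\E(v).
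\]
The new approximation is
\begin{equation}\label{eq:scheme}
u^{n+1}=Z(\gamma_n),\qquad\text{where $\gamma_n$ is the zero of $H$ of least modulus.}
\end{equation}
Whenever it is defined, $u^{n+1}$ has the mass and the energy of $u^n$. The next lemma shows how the two scalar parameters are found.

\begin{lemma}[Computation of the parameters]\label{lem:parameters}
Let $r\ne0$ and $\nu=|\varepsilon|\tau^p$.
\begin{enumerate}
\item[(i)] For $\mu>0$ and $c\ge1$,
\begin{equation}\label{eq:psi}
c^{-2}\psi(\mu)\le\psi(c\mu)\le c^{-1}\psi(\mu).
\end{equation}
Started at $\mu=1$, the iteration $\mu\mapsto\mu\,(\psi(\mu)/\nu)^{2/3}$ reaches a solution of \eqref{eq:mu} within $\lceil\log_3(1+|\log_2(\psi(1)/\nu)|)\rceil$ steps.
\item[(ii)] The function $\|z(\gamma)\|_2^4H(\gamma)$ is a real polynomial in $\gamma$ of degree at most four.
\end{enumerate}
\end{lemma}
\begin{proof}
Comparing the sums in \eqref{eq:mu} term by term gives \eqref{eq:psi}. Hence one iteration multiplies $\log_2(\psi(\mu)/\nu)$ by $1-\frac23\theta$ for some $\theta\in[1,2]$. This factor has modulus at most $\frac13$, and (i) follows. For (ii), we use that $z$ is affine in $\gamma$ and that
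\[
4\|z\|_2^4H=2\|v\|_2^2\|z\|_2^2\|\nabla z\|_2^2+\varepsilon\|v\|_2^4\|z\|_4^4-4\E(v)\|z\|_2^4.\qedhere
\]
\end{proof}
Besides the baseline step, the scheme therefore uses a fixed number of products and Fourier multipliers, the weighted sums $\psi(\mu)$, and the roots of one quartic.

\section{Existence and uniqueness of the correction parameter}\label{sec:existence}
Throughout this section, Assumption~\ref{ass}(i) holds, $v\in\B_R$, $r\ne0$ and $0<\tau\le\tau_*$. In particular $|\omega|\lesssim1$. The weight $\mu>0$ is arbitrary, that is, \eqref{eq:mu} is not imposed. We write
\begin{equation}\label{eq:alpha}
y=\phi_\tau(v),\qquad\delta=\|w-y\|_{H^\sigma},\qquad
\rho=\|r\|_{X'}>0,\qquad
\alpha=\tau+\frac{\mu\delta}{\rho}=\tau+\frac{\delta}{\psi(\mu)}.
\end{equation}
The search direction $\zeta=A_\mu^{-1}\tilde r$ satisfies
\begin{equation}\label{eq:zeta}
\|\zeta\|_X=\rho,\qquad(\tilde r,\zeta)=\rho^2.
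\end{equation}
We have no lower bound for $\rho$, so every error term must carry the correct power of $\rho$.

\subsection{Estimates for the energy residual}
We first compare $\tilde r$ and $\tilde v$ with the exact flow. No regularity beyond $H^s$ is used.

\begin{lemma}\label{lem:relative}
We have
\begin{align}
\|\Rcal(y)-\tilde r\|_{X'}&\lesssim\tau\rho,\label{eq:rel1}\\
\|L(y-\tilde v)\|_{X'}&\lesssim\tau\rho,\label{eq:rel2}\\
|(\Rcal(y),y)|&\lesssim\langle\mu\rangle\tau\rho.\label{eq:rel3}
\end{align}
\end{lemma}
\begin{proof}
\emph{Step 1: Transport of the residual.} For $0\le t\le\tau$ let
\[
U(t)=\e^{i\omega t}\phi_t(v),\qquad G(t)=F(U(t)),\qquad q(t)=\Rcal(U(t))=-\Delta U(t)+G(t).
\]
Then $U\in C([0,\tau];H^s)\cap C^1([0,\tau];H^{-1})$ and $U'=-iq$. Applying \eqref{eq:product} with $a=-1$ to difference quotients shows that $G\in C^1([0,\tau];H^{-1})$, with
\[
G'=(2\varepsilon|U|^2-\omega)U'+\varepsilon U^2\overline{U'}.
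\]
Thus $\|G'(t)\|_{X'}\lesssim\|q(t)\|_{X'}$ by \eqref{eq:mult}. In $H^{-3}$ we have $q'=i\Delta q+G'$, so
\[
q(t)=\e^{it\Delta}r+\int_0^t\e^{i(t-t')\Delta}G'(t')\dd t'.
\]
Gronwall's inequality gives $\|q(t)\|_{X'}\lesssim\rho$, and hence
\begin{equation}\label{eq:derivatives}
\|U'(t)\|_{X'}+\|G'(t)\|_{X'}\lesssim\rho\qquad(0\le t\le\tau).
\end{equation}
It follows that $\|q(\tau)-\e^{i\tau\Delta}r\|_{X'}\lesssim\tau\rho$. This is \eqref{eq:rel1}, because $\Rcal(y)=\e^{-i\omega\tau}q(\tau)$.

\emph{Step 2: The exponential Euler step.} Duhamel's formula for $U'=i\Delta U-iG$ gives
\[
Y:=\e^{i\omega\tau}(y-\tilde v)=-i\int_0^\tau\e^{i(\tau-t)\Delta}\bigl(G(t)-G(0)\bigr)\dd t.
\]
Since $\partial_t\e^{i(\tau-t)\Delta}=-i\Delta\e^{i(\tau-t)\Delta}$, integration by parts in each Fourier mode yields
\[
\Delta Y=\int_0^\tau\bigl(1-\e^{i(\tau-t)\Delta}\bigr)G'(t)\dd t.
\]
By \eqref{eq:derivatives}, $\|Y\|_{X'}\lesssim\tau^2\rho$ and $\|\Delta Y\|_{X'}\lesssim\tau\rho$. This proves \eqref{eq:rel2}.

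\emph{Step 3: Almost orthogonality.} The quantity $(\Rcal(f),f)=2\E(f)-\omega\M(f)+\frac\varepsilon2\|f\|_4^4$ vanishes at $f=v$. The conservation laws therefore give
\[
(\Rcal(y),y)=\frac\varepsilon2\bigl(\|U(\tau)\|_4^4-\|v\|_4^4\bigr)
=\frac\varepsilon2\Bigl(U(\tau)-v,\ \bigl(|U(\tau)|^2+|v|^2\bigr)\bigl(U(\tau)+v\bigr)\Bigr).
\]
The first argument is $O(\tau\rho)$ in $X'$ by \eqref{eq:derivatives}. The second is bounded in $H^s$, so it is $O(\langle\mu\rangle)$ in $X$ by \eqref{eq:sandwich}. This proves \eqref{eq:rel3}.
\end{proof}

Next we locate the trial states.

\begin{lemma}\label{lem:trial}
For all real $\gamma$, and for $a\in\{s,\ell\}$ such that $v,w\in H^a$,
\begin{align}
\|z(\gamma)-y\|_X&\lesssim(\alpha+|\gamma|)\rho,\label{eq:zX}\\
\|z(\gamma)-\e^{i\tau\Delta}v\|_{H^a}&\lesssim\|\Ncal_\tau(v)\|_{H^a}+(\tau+|\gamma|)\|v\|_{H^a}.\label{eq:zHa}
\end{align}
Moreover, there is a constant $c_0\in(0,\tau_*]$ such that for $\tau,|\gamma|\le c_0$ we have $z(\gamma)\in\B_{2R}$ and
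\begin{equation}\label{eq:ZX}
|\lambda(\gamma)-1|\lesssim\tau+|\gamma|,\qquad
\|Z(\gamma)-y\|_X\lesssim(\alpha+|\gamma|)\rho.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:trial},
\[
A_\mu(z-y)=L(\tilde v-y)+\mu^2L^\sigma(w-y)+\gamma\tilde r.
\]
By \eqref{eq:rel2} and \eqref{eq:dual}, the $X'$ norms of the three terms are at most $C\tau\rho$, $\mu\delta$ and $|\gamma|\rho$. This proves \eqref{eq:zX}.

The multiplier $B=A_\mu^{-1}L$ has its symbol in $[0,1]$, and
\[
z-\e^{i\tau\Delta}v=B(\tilde v-\e^{i\tau\Delta}v)+(1-B)\Ncal_\tau(v)+\gamma\zeta.
\]
The second estimate in \eqref{eq:product} gives $\|F(v)\|_{H^a}\lesssim\|v\|_{H^a}$. Consequently
\begin{equation}\label{eq:zetaHa}
\|\tilde v-\e^{i\tau\Delta}v\|_{H^a}\lesssim\tau\|v\|_{H^a},\qquad
\|\zeta\|_{H^a}\le\|r\|_{H^{a-2}}\lesssim\|v\|_{H^a},
\end{equation}
and \eqref{eq:zHa} follows.

For $a=s$, Assumption~\ref{ass}(i) bounds the right-hand side of \eqref{eq:zHa} by $C(\tau+|\gamma|)$. Since $\e^{i\tau\Delta}v\in\B_R$, we get $z\in\B_{2R}$ if $c_0$ is small. Both $\e^{i\tau\Delta}v$ and $y$ have the mass of $v$, so
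\[
|\lambda-1|\le2R\min\bigl\{\|z-\e^{i\tau\Delta}v\|_2,\ \|z-y\|_2\bigr\}.
\]
The first entry gives the bound for $\lambda$ in \eqref{eq:ZX}. The second, together with both halves of \eqref{eq:sandwich}, gives
\[
\|Z-y\|_X\le\lambda\|z-y\|_X+|\lambda-1|\,\|y\|_X
\lesssim\|z-y\|_X+\langle\mu\rangle\|z-y\|_2\lesssim\|z-y\|_X.\qedhere
\]
\end{proof}

We can now show that $H(\gamma)/\rho^2$ is close to $\gamma$, however small $\rho$ may be.

\begin{lemma}\label{lem:H}
If $\alpha\le c_0$ and $|\gamma|\le c_0$, then
\begin{equation}\label{eq:Hbounds}
|H(0)|\lesssim\alpha\rho^2,\qquad|H'(\gamma)-\rho^2|\lesssim(\alpha+|\gamma|)\rho^2.
\end{equation}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:trial} applies because $\tau\le\alpha$. Let $S=\E-\frac\omega2\M$, whose derivative at $f$ in the direction $h$ is $(\Rcal(f),h)$. Since $\M(Z)=\M(y)$ and $\E(v)=\E(y)$, we have $H(\gamma)=S(Z(\gamma))-S(y)$. From \eqref{eq:rel1}, \eqref{eq:dual} and \eqref{eq:product} we obtain
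\begin{equation}\label{eq:Rlip}
\|\Rcal(y)\|_{X'}\lesssim\rho,\qquad
\|\Rcal(f)-\Rcal(y)\|_{X'}\le\|\Rcal(f)-\Rcal(y)\|_{H^{-1}}\lesssim\|f-y\|_{H^1}\le\|f-y\|_X
\end{equation}
whenever $\|f\|_{H^s}\lesssim1$.

\emph{Step 1: The value at zero.} Put $h=Z(0)-y$, so that $\|h\|_X\lesssim\alpha\rho$ by \eqref{eq:ZX}. Then \eqref{eq:Rlip} gives
\[
|H(0)|=\Bigl|\int_0^1(\Rcal(y+th),h)\dd t\Bigr|\lesssim(\rho+\|h\|_X)\|h\|_X\lesssim\alpha\rho^2.
\]

\emph{Step 2: The derivative.} We have $Z'=\lambda\zeta+\lambda'z$, with $\lambda'=-\lambda(z,\zeta)/\|z\|_2^2$. By \eqref{eq:zetaHa}, \eqref{eq:zeta} and \eqref{eq:sandwich},
\begin{equation}\label{eq:lambdaprime}
|\lambda'|\lesssim\|\zeta\|_2\lesssim\min\{1,\rho/\langle\mu\rangle\},\qquad\text{and hence}\qquad\|Z'\|_X\lesssim\rho.
\end{equation}
Using $H'=(\Rcal(Z),Z')$ and \eqref{eq:zeta}, we decompose
\begin{align*}
H'-\rho^2={}&(\lambda-1)\rho^2+(\Rcal(Z)-\Rcal(y),Z')+\lambda(\Rcal(y)-\tilde r,\zeta)\\
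&+\lambda'(\Rcal(y),y)+\lambda'(\Rcal(y),z-y).
\end{align*}
The first two terms are $O((\alpha+|\gamma|)\rho^2)$ by \eqref{eq:ZX}, \eqref{eq:Rlip} and \eqref{eq:lambdaprime}. The third is $O(\tau\rho^2)$ by \eqref{eq:rel1}. The fourth is $O(\tau\rho^2)$ by \eqref{eq:rel3} and $|\lambda'|\lesssim\rho/\langle\mu\rangle$. The fifth is $O((\alpha+|\gamma|)\rho^2)$ by \eqref{eq:zX}, \eqref{eq:Rlip} and $|\lambda'|\lesssim1$.
\end{proof}

\subsection{Local existence and uniqueness}
\begin{theorem}\label{thm:root}
There are constants $\alpha_*,\gamma_*\in(0,c_0]$ with the following property. If $\alpha\le\alpha_*$, then $H$ is defined on $[-\gamma_*,\gamma_*]$ and has exactly one zero $\gamma$ in this interval. This zero satisfies
\begin{equation}\label{eq:root}
|\gamma|+|\lambda(\gamma)-1|\lesssim\alpha,\qquad
\|Z(\gamma)-y\|_{H^\sigma}\lesssim\delta+\tau\psi(\mu).
\end{equation}
\end{theorem}
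\begin{proof}
Let $c\ge1$ be a constant for which both estimates in \eqref{eq:Hbounds} hold. Set $\gamma_*=\min\{c_0,1/(4c)\}$ and $\alpha_*=\gamma_*/(2c)$. For $\alpha\le\alpha_*$ we then have $H'\ge\rho^2/2$ on $[-\gamma_*,\gamma_*]$. Since $|H(0)|\le c\alpha\rho^2$ and $2c\alpha\le\gamma_*$, it follows that
\[
H(-2c\alpha)\le0\le H(2c\alpha).
\]
So there is exactly one zero in $[-\gamma_*,\gamma_*]$, and $|\gamma|\le2c\alpha$. Now \eqref{eq:ZX} gives the bound for $\lambda$, and also
\[
\|Z(\gamma)-y\|_{H^\sigma}\le\mu^{-1}\|Z(\gamma)-y\|_X\lesssim\alpha\rho/\mu=\delta+\tau\psi(\mu).\qedhere
\]
\end{proof}
The theorem explains the rule \eqref{eq:mu}. Solvability needs $\psi(\mu)\gg\delta$, while accuracy needs $\tau\psi(\mu)$ to be no larger than the expected size $|\varepsilon|\tau^{p+1}$ of $\delta$. The factor $\tau$ gained in Lemma~\ref{lem:relative} makes these requirements compatible.

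\section{Convergence analysis}\label{sec:convergence}
We now impose \eqref{eq:mu} and the whole of Assumption~\ref{ass}. We first bound the local error of the corrected scheme by that of the baseline integrator at the same point.

\begin{corollary}[Local error]\label{cor:local}
Let $u^n\in\B_R$, $0<\tau\le\tau_*$ and $\delta_n=\|\Phi_\tau(u^n)-\phi_\tau(u^n)\|_{H^\sigma}$. Suppose that
\[
\kappa_n:=\tau+\frac{2\delta_n}{|\varepsilon|\tau^p}\le\alpha_*.
\]
Then $u^{n+1}$ is well defined, has the mass and energy of $u^n$, and satisfies
\begin{equation}\label{eq:local}
\|u^{n+1}-\phi_\tau(u^n)\|_{H^\sigma}\lesssim\delta_n+|\varepsilon|\tau^{p+1}.
\end{equation}
In case (c), if $u^n\in H^\ell$, then also
\begin{equation}\label{eq:tame}
\|u^{n+1}\|_{H^\ell}\le(1+C\kappa_n)\|u^n\|_{H^\ell}.
\end{equation}
\end{corollary}
\begin{proof}
If $r=0$, then $u^{n+1}=\e^{-i\omega\tau}u^n=\phi_\tau(u^n)$ and all claims hold. Otherwise \eqref{eq:mu} and \eqref{eq:alpha} give $\alpha\le\kappa_n$, so Theorem~\ref{thm:root} applies. The zero it provides is the unique zero of $H$ of least modulus, and \eqref{eq:root} gives \eqref{eq:local}. In case (c), \eqref{eq:zHa} yields $\|z(\gamma_n)\|_{H^\ell}\le(1+C(\tau+|\gamma_n|))\|u^n\|_{H^\ell}$. The first bound in \eqref{eq:root} then implies \eqref{eq:tame}.
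\end{proof}

To estimate $\delta_n$ we do not need regularity of the numerical solution beyond $H^s$. We use instead that $\Phi_\tau-\phi_\tau$ has a Lipschitz constant of size $|\varepsilon|\tau$, and we apply Assumption~\ref{ass}(iii) only along the exact solution.

\begin{theorem}[Global error]\label{thm:global}
Let Assumption~\ref{ass} hold, and let $R_0\ge1$, $T>0$ and $0<|\varepsilon|\le1$. Let $u\in C([0,T];H^\ell)$ solve \eqref{eq:nlse}, with
\[
\sup_{0\le t\le T}\|u(t)\|_{H^\ell}\le R_0,\qquad\|u_0\|_2\ge1/R_0.
\]
There are $K,\tau_0>0$ such that, for $0<\tau\le\tau_0$, the scheme of Section~\ref{sec:scheme} with $u^0=u_0$ is well defined for $t_n=n\tau\le T$, satisfies $\M(u^n)=\M(u_0)$ and $\E(u^n)=\E(u_0)$, and obeys
\begin{equation}\label{eq:global}
\|u^n-u(t_n)\|_{H^\sigma}\le\bigl(\e^{K|\varepsilon|t_n}-1\bigr)\tau^p.
\end{equation}
The constant $K$ depends only on $d,\sigma,s,\ell,R_0$ and the constants in Assumption~\ref{ass}. The threshold $\tau_0$ depends in addition on $p$ and $T$. In cases (a) and (b), it depends on $T$ only through an upper bound for $|\varepsilon|T$.
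\end{theorem}
\begin{proof}
In cases (a) and (c) let $R=R_0+1$. In case (b), the Gagliardo--Nirenberg inequality $\|f\|_4^4\le C\|f\|_2^3\|f\|_{H^1}$ gives
\[
\|f\|_{H^1}^2\le\M(f)+2\E(f)+C\M(f)^{3/2}\|f\|_{H^1}.
\]
In that case we can therefore choose $R\ge R_0+1$, depending only on $R_0$, such that $\B_R$ contains every $f\in H^1$ with the mass and energy of $u_0$.

Let $\tau\le\tau_*(R)$ and $e_n=\|u^n-u(t_n)\|_{H^\sigma}$. We prove by induction that $u^n$ is defined, has the mass and energy of $u_0$, and satisfies
\begin{equation}\label{eq:induction}
u^n\in\B_R,\qquad e_n+\tau^p\le\e^{K|\varepsilon|t_n}\tau^p.
\end{equation}
This is clear for $n=0$. Assume it for the indices $0,\dots,n$, and let $t_{n+1}\le T$.

\emph{Step 1: Solvability.} We have $\Phi_\tau-\phi_\tau=\Ncal_\tau-I_\tau$. We compare the values of this map at $u^j$ and $u(t_j)$ by Assumption~\ref{ass}(ii) and \eqref{eq:flow}, and we apply Assumption~\ref{ass}(iii) at $u(t_j)$. For $j\le n$ this gives
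\begin{equation}\label{eq:kappa}
\delta_j\lesssim|\varepsilon|\tau(e_j+\tau^p),\qquad\text{and hence}\qquad
\kappa_j\lesssim\e^{K|\varepsilon|T}\tau.
\end{equation}
For $\tau_0$ small enough we have $\kappa_j\le\alpha_*$. By Corollary~\ref{cor:local}, $u^{n+1}$ is then defined and has the required mass and energy.

\emph{Step 2: The error recursion.} By \eqref{eq:flow}, \eqref{eq:local} and the first bound in \eqref{eq:kappa},
\begin{align*}
e_{n+1}&\le\|\phi_\tau(u^n)-\phi_\tau(u(t_n))\|_{H^\sigma}+\|u^{n+1}-\phi_\tau(u^n)\|_{H^\sigma}\\
&\le e_n+C_1|\varepsilon|\tau(e_n+\tau^p).
\end{align*}
The constant $C_1$ depends neither on $K$ nor on $T$, so we may fix $K=C_1$ from the outset. Then $e_{n+1}+\tau^p\le(1+K|\varepsilon|\tau)(e_n+\tau^p)$, which gives the second part of \eqref{eq:induction} for $n+1$.

\emph{Step 3: The bound in $H^s$.} The lower bound in the definition of $\B_R$ follows from conservation of mass. In case (b), the upper bound follows from the choice of $R$. In the other cases it suffices to show that $\|u^{n+1}-u(t_{n+1})\|_{H^s}\le1$. In case (a) this holds once $\e^{K|\varepsilon|T}\tau_0^p\le1$. In case (c), \eqref{eq:tame} and \eqref{eq:kappa} give
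\[
\|u^{n+1}\|_{H^\ell}\le R_0\prod_{j=0}^n(1+C\kappa_j)\le R_0\exp\bigl(C'T\e^{KT}\bigr)=:R_1.
\]
Interpolation with $\theta=(\ell-s)/(\ell-\sigma)\in(0,1]$ then yields
\[
\|u^{n+1}-u(t_{n+1})\|_{H^s}\le\bigl(\e^{KT}\tau^p\bigr)^\theta(R_0+R_1)^{1-\theta}\le1
\]
for small $\tau_0$. No restriction on $\tau_0$ depends on $n$, so the induction is complete.
\end{proof}

The rule \eqref{eq:mu} uses the order $p$, which may be unknown when the regularity of the data is unknown. At the price of solving several quartic equations, $p$ can be removed from the scheme. Call a weight $\mu>0$ \emph{feasible} if the corresponding function $H$ has a zero in $[-1,1]$.

\begin{proposition}[Unknown order]\label{prop:adaptive}
Let $v=u^n\in\B_R$ and $r\ne0$, and let $\tau$ be smaller than a constant. If $\|v\|_2w/\|w\|_2$ has the energy of $v$, take it as $u^{n+1}$. Otherwise there is a feasible $\mu\in2^{\mathbb Z}$ such that $2\mu$ is not feasible; for any such $\mu$ and any zero $\gamma\in[-1,1]$ of $H$, take $u^{n+1}=Z(\gamma)$. In both cases,
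\[
\|u^{n+1}-\phi_\tau(u^n)\|_{H^\sigma}\lesssim\|\Phi_\tau(u^n)-\phi_\tau(u^n)\|_{H^\sigma}.
\]
With the exact step when $r=0$, this variant satisfies Theorem~\ref{thm:global} in cases (a) and (b).
\end{proposition}
\begin{proof}
Assumption~\ref{ass}(i) and \eqref{eq:flow} give $\delta\lesssim\tau$. If $\|f-y\|_{H^\sigma}\le1/(2R)$, then $\|f\|_2\ge1/(2R)$ and $|\|v\|_2/\|f\|_2-1|\le2R\|f-y\|_2$. Normalising the mass of such an $f$ therefore increases its $H^\sigma$ distance to $y$ by at most a constant factor. Taking $f=w$ settles the first case.

In the second case, dominated convergence shows that $z(\gamma)-w=A_\mu^{-1}(L(\tilde v-w)+\gamma\tilde r)$ tends to zero in $H^s$ as $\mu\to\infty$, uniformly for $|\gamma|\le1$. Hence no sufficiently large $\mu$ is feasible. Let $\tau\le\alpha_*/2$. By Theorem~\ref{thm:root}, $\mu$ is feasible whenever $\psi(\mu)\ge2\delta/\alpha_*$, and by \eqref{eq:psi} this holds for all small $\mu$. So a weight with the stated property exists, and any such weight satisfies $\psi(\mu)\le4\psi(2\mu)\le8\delta/\alpha_*$. Now \eqref{eq:zX} gives
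\[
\|z(\gamma)-y\|_{H^\sigma}\lesssim\delta+(\tau+1)\psi(\mu)\lesssim\delta,
\]
and we take $f=z(\gamma)$. In cases (a) and (b), the resulting estimate can replace Corollary~\ref{cor:local} in the proof of Theorem~\ref{thm:global}.
\end{proof}

\section{Examples}\label{sec:examples}
\textbf{Resonance-based baseline integrators.} We consider the two integrators used as examples in \cite{JM}. They are due to Ostermann and Schratz \cite{OS} and to Bruned and Schratz \cite{BS}, respectively. With $\varphi_2(\xi)=\int_0^1t\e^{t\xi}\dd t$ and $v^\sharp=\varphi_2(-2i\tau\Delta)\bar v$, they read
\begin{align*}
\Phi^{1}_\tau(v)&=\e^{i\tau\Delta}\bigl[v-i\varepsilon\tau v^2\varphi_1(-2i\tau\Delta)\bar v\bigr],\\
\Phi^{2}_\tau(v)&=\Phi^{1}_\tau(v)-i\varepsilon\tau\bigl[(\e^{i\tau\Delta}v)^2\,\e^{i\tau\Delta}v^\sharp-\e^{i\tau\Delta}(v^2v^\sharp)\bigr]-\tfrac12\varepsilon^2\tau^2\e^{i\tau\Delta}(|v|^4v).
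\end{align*}
Local error bounds of the following kind are well known (cf.\ \cite{OS,BS,OWY}, and \cite{AB} for errors in $L^2$). We include a proof in order to cover fractional orders and the dependence on $\varepsilon$.

\begin{proposition}\label{prop:lri}
Let $j\in\{1,2\}$ and $0<p\le j$. For a suitable $s$, the integrator $\Phi^j_\tau$ satisfies Assumption~\ref{ass} in each of the following situations:
\begin{enumerate}
\item[(1)] $\sigma>d/2$ and $\ell=\max\{\sigma+p,1\}$;
\item[(2)] $\sigma=0$ and $\ell=p+d/4$, provided that $\ell>\max\{1,d/2\}$ or $d=\ell=1$.
\end{enumerate}
The corrected scheme then has order $p$ in $H^\sigma$ for all nonzero solutions in $C([0,T];H^\ell)$.
\end{proposition}
\begin{proof}
In (1) take $s=\max\{\sigma,1\}$, which gives case (a) or (b). In (2) take $s=1$ if $d=1$, which gives case (b), and take $d/2<s<\ell$ if $d\ge2$, which gives case (c). All multipliers in $\Phi_\tau^j$ are bounded by one. Hence \eqref{eq:product} implies (i), (ii) and the estimate required in (c).

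It remains to prove (iii). Let $f_t(v)=-i\e^{-it\Delta}(|\e^{it\Delta}v|^2\e^{it\Delta}v)$, and let $Q(t,t')=Df_t(v)f_{t'}(v)$, where $D$ is the real derivative. Iterating Duhamel's formula gives, in $H^s$,
\[
\e^{-i\tau\Delta}\phi_\tau(v)=v+\varepsilon\int_0^\tau f_t(v)\dd t+\varepsilon^2\int_0^\tau\!\!\int_0^tQ(t,t')\dd t'\dd t+O(|\varepsilon|^3\tau^3).
\]
For $p\le1$, the quintic terms here and in $\Phi_\tau^2$ are $O(\varepsilon^2\tau^2)$, which suffices. For $1<p\le2$, note that $Q(0,0)=-|v|^4v$ and that
\[
\|(\e^{it\Delta}-1)h\|_{H^\sigma}\le2|t|^{p-1}\|h\|_{H^{\sigma+2(p-1)}},\qquad\sigma+2(p-1)\le\sigma+p\le\ell.
\]
Removing the free propagators from $Q$ one at a time and using \eqref{eq:product}, we get $\|Q(t,t')+|v|^4v\|_{H^\sigma}\lesssim\tau^{p-1}$. The two quintic terms thus differ by $O(\varepsilon^2\tau^{p+1})$.

We turn to the cubic term. The $k$th Fourier coefficient of $f_t(v)$ is
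\[
-i\sum_{k_2+k_3-k_1=k}\e^{2it|k_1|^2}\e^{it\beta}\,\overline{\hat v_{k_1}}\hat v_{k_2}\hat v_{k_3},\qquad
\beta=2(k_2\cdot k_3-k_1\cdot k_2-k_1\cdot k_3).
\]
The cubic parts of $\Phi_\tau^1$ and $\Phi_\tau^2$ arise from replacing $\e^{it\beta}$ by $1$ and by $1+\frac t\tau(\e^{i\tau\beta}-1)$, respectively. The replacement error is at most $\min\{2,|\tau\beta|^j\}\le2|\tau\beta|^p$. Define $V,W$ by $\hat V_k=|\hat v_k|$ and $\hat W_k=|k|^p|\hat v_k|$. The Fourier coefficients of the cubic error are then dominated by those of
\[
C|\varepsilon|\tau^{p+1}\bigl(\bar VW^2+V|W|^2\bigr).
\]
In (1), the bracket is bounded in the algebra $H^\sigma$ by $C\|v\|_{H^{\sigma+p}}^3$. In (2), the embedding $H^{d/4}\hookrightarrow L^4$ bounds its $L^2$ norm by $2\|V\|_\infty\|W\|_4^2\lesssim\|v\|_{H^s}\|v\|_{H^{p+d/4}}^2$.
\end{proof}
In particular, the corrected versions of $\Phi_\tau^1$ and $\Phi_\tau^2$ have orders one and two in $H^s$ for solutions in $H^{s+1}$ and $H^{s+2}$, respectively. At these regularities, the results of \cite{JM} give no estimate for $\Phi^1_\tau$ and order one for $\Phi^2_\tau$.

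\textbf{Data of finite energy.} In one dimension we reach the lowest regularity at which the energy is defined.

\begin{corollary}\label{cor:energy}
Let $d=1$ and $0\ne u_0\in H^1$, and correct $\Phi^1_\tau$ with $\sigma=0$ and $p=3/4$. There are $K,\tau_0>0$, depending only on $\|u_0\|_{H^1}$ and $\|u_0\|_2$, such that for $\tau\le\tau_0$ the iterates are defined for all $n\ge0$, preserve mass and energy, are bounded in $H^1$ uniformly in $n$ and $\tau$, and satisfy
\[
\|u^n-u(t_n)\|_2\le\bigl(\e^{K|\varepsilon|t_n}-1\bigr)\tau^{3/4}.
\]
Moreover, $\max_{t_n\le T}\|u^n-u(t_n)\|_{H^1}\to0$ as $\tau\to0$, for every $T>0$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:lri} we are in case (b), with $\ell=s=1$. Choose $R$ as in the proof of Theorem~\ref{thm:global}. Every solution with the mass and energy of $u_0$ stays in $\B_R$ and is global. Assumption~\ref{ass}(iii) therefore applies at $u^n$ itself, and $\kappa_n\lesssim\tau$ for every $n$. The induction in that proof now runs for all $n$, with $\tau_0$ independent of $T$.

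For the last claim put $h=u^n-u(t_n)$. Equality of the energies gives
\[
\|\nabla h\|_2^2=\frac\varepsilon2\bigl(\|u(t_n)\|_4^4-\|u^n\|_4^4\bigr)-2(\nabla u(t_n),\nabla h).
\]
Let $\Pi_{>N}$ be the projection onto frequencies $|k|>N\ge1$. Splitting the last pairing at frequency $N$, we obtain
\[
\|\nabla h\|_2^2\lesssim N\|h\|_2+\sup_{0\le t\le T}\|\Pi_{>N}u(t)\|_{H^1}.
\]
Now let $\tau\to0$ and then $N\to\infty$, using the compactness of $u([0,T])$ in $H^1$.
\end{proof}

\textbf{Comparison with time relaxation.} Finally, we show that no refinement of the analysis can give Theorem~\ref{thm:global} for the scheme \eqref{eq:relax} over the same class of baseline integrators. Fix $d=1$, $0<\varepsilon\le1$, $s\ge3$, $p\ge2$ and $\eta\ge0$, and let
\[
\Phi_\tau(v)=\phi_\tau(v)+\varepsilon\tau^{p+1}\hat v_0.
\]
The flow on $\mathbb T$ is global and maps bounded sets of $H^s$ to bounded sets over bounded times. So this integrator satisfies \cite[Assumption~2.2]{JM}, as well as Assumption~\ref{ass} with $\sigma=s$ and $\ell=s+\eta$.

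\begin{proposition}\label{prop:lower}
For integers $N\ge3$ let $\tau=2\pi/N^2$ and $v=1+\e^{ix}+N^{-s-\eta}\e^{iNx}$. Suppose that $\gamma\in[\frac12,\frac32]$ and $\lambda>0$ are such that $v^+=\lambda[v+\gamma(\Phi_\tau(v)-v)]$ has the mass and energy of $v$. Then for all large $N$,
\[
\|v^+-\phi_{\gamma\tau}(v)\|_{H^s}\ge c\,\tau^{p-1+\eta/2},
\]
where $c>0$ is independent of $N$.
\end{proposition}
\begin{proof}
In this proof constants may depend on $\varepsilon$, but not on $N$.

\emph{Step 1: A lower bound for $|\gamma-1|$.} Let $y=\phi_\tau(v)$, and define
\[
J(f)=\E\bigl(\|v\|_2f/\|f\|_2\bigr),\qquad h(\xi)=J\bigl(v+\xi(\Phi_\tau(v)-v)\bigr)-J(v).
\]
Then $h(0)=h(\gamma)=0$. The first two derivatives of $J$ are uniformly bounded in an $H^1$ neighbourhood of $1+\e^{ix}$. Since $s\ge3$, we have $\|\Phi_\tau(v)-v\|_{H^1}=O(\tau)$, and so $h''=O(\tau^2)$ on $[0,2]$. The derivative of $J$ at $v$ in the direction of the constant function $1$ is $(r,1)$, with $r$ as in Section~\ref{sec:scheme}. As $N\to\infty$ it tends to $3\varepsilon-\frac12(1+6\varepsilon)=-\frac12$. Since $J(y)=J(v)$ and $\hat v_0=1$, we find
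\[
h(1)=J(y+\varepsilon\tau^{p+1})-J(y)=\bigl(-\tfrac12+o(1)\bigr)\varepsilon\tau^{p+1}.
\]
By Rolle's theorem $h'$ vanishes in $(0,\gamma)$, so $h'=O(\tau^2)$ on $[0,2]$. Thus $|h(1)|\lesssim|\gamma-1|\tau^2$, that is, $|\gamma-1|\gtrsim\tau^{p-1}$.

\emph{Step 2: The $N$th mode.} Let $a(f)=N^{s+\eta}\hat f_N$. The solutions $\phi_t(v)$, $0\le t\le2\tau$, are uniformly bounded in $H^{s+\eta}$. Duhamel's formula and $\tau N^2=2\pi$ therefore give
\[
a(y)=1+O(\tau),\qquad a(\phi_{\gamma\tau}(v))=\e^{-2\pi i(\gamma-1)}a(y)+O(|\gamma-1|\tau).
\]
On the other hand, $a(v)=1$ and $\lambda\to1$, so
\[
a(v^+)=\lambda\bigl[a(y)+(\gamma-1)(a(y)-1)\bigr]=\lambda a(y)+O(|\gamma-1|\tau).
\]
For $\lambda>0$ and $|\theta|\le\pi$ we have $|\lambda-\e^{i\theta}|\ge|\theta|/\pi$. Hence $|a(v^+-\phi_{\gamma\tau}(v))|\ge|\gamma-1|$ for large $N$. The $H^s$ error is therefore at least $N^{-\eta}|\gamma-1|$, and Step~1 completes the proof.
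\end{proof}
These data are bounded in $H^{s+\eta}$ and satisfy the spectral nondegeneracy condition of \cite{JM} uniformly. For $\eta<2$, the first relaxed step already violates an error bound of the form $C\tau^p$. For every $\eta<4$, the local error is not $O(\tau^{p+1})$, so the four additional derivatives in \cite[Corollary~4.2]{JM} cannot be reduced for this class.

\section{Conclusions}\label{sec:conclusions}
Every integrator satisfying Assumption~\ref{ass} can be corrected, explicitly and on a uniform time grid, so that it preserves the mass and energy of the NLSE while keeping its order and its regularity requirement. No smallness of the nonlinearity and no distance from standing waves is needed. Within the same class of integrators, time relaxation does not have this property.

Our results concern the semidiscretisation in time in exact arithmetic. We have not carried out numerical experiments, and the size of the constants in practice remains to be examined. Assumption~\ref{ass} does not cover $H^1$ data in dimensions $d\ge2$, nor convergence orders that rely on cancellation between time steps, such as the $L^2$ estimate of \cite{LWW}. It would be interesting to extend the correction to these settings, and to preserve momentum as well with constants that remain uniform near travelling waves.

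\end{document}
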